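\documentclass[tbtags]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{A short proof of the stable limit law for the external length of Beta-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dahmer, Kersting and Wakolbinger showed that for $1<\alpha<2$ the total external branch length of a Beta$(2-\alpha,\alpha)$-coalescent has $\alpha$-stable fluctuations. We give a short, self-contained proof. Given the block counts, the expected external length accumulated between two mergers is, up to a deterministic factor, the likelihood ratio of a random walk with respect to the block counting chain. A telescoping sum then reduces the theorem to the classical stable limit theorem for i.i.d.\ summands. No analysis of the tree near its root is needed, and the limit law for the number of mergers, previously an ingredient of the proof, is obtained as well.
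\end{abstract}

\section{Introduction and main results}

The $\Lambda$-coalescents of Pitman \cite{pi} and Sagitov \cite{sa} describe genealogies in which many lineages may merge at once. Started from $n$ individuals, such a process runs through partitions of $\{1,\ldots,n\}$, from the partition into singletons to the one with a single block. If $\Lambda$ is the Beta$(2-\alpha,\alpha)$-distribution, $0<\alpha<2$, and $m$ blocks are present, then each set of $i\ge2$ blocks merges at rate
\begin{equation}\label{def}
\int_0^1 p^{i-2}(1-p)^{m-i}\,\Lambda(dp)=\frac{\Gamma(i-\alpha)\Gamma(m-i+\alpha)}{\Gamma(m)\Gamma(2-\alpha)\Gamma(\alpha)}\ .
\end{equation}
The mergers trace out a tree with $n$ leaves. Its \emph{external branches} are those incident to a leaf. In the infinite sites model their total length $\ell_n$ governs the number of mutations seen just once in the sample.

To fix notation, let $\tau_n$ be the number of mergers, $T_1<\cdots<T_{\tau_n}$ their times, and $T_0=0$. Write $\Pi_k$ for the partition after $k$ mergers, $X_k$ for its number of blocks and $Y_k$ for its number of singletons. Then $X=(X_k)$ is a Markov chain with $n=X_0>\cdots>X_{\tau_n}=1$, and
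\[ \ell_n=\sum_{k<\tau_n}Y_k\,(T_{k+1}-T_k)\ . \]
Sums and products over the steps of the chain always start at index $0$.

Limit laws for $\ell_n$ are due to M\"ohle \cite{mo} for $\alpha<1$, to Kersting, Pardo and Siri-J\'egousse \cite{kps} for $\alpha=1$, and to Janson and Kersting \cite{jk} for Kingman's coalescent, the boundary case $\alpha=2$. From now on $1<\alpha<2$. In this range $\ell_n$ grows like $n^{2-\alpha}$, see Berestycki, Berestycki and Schweinsberg \cite{bbs}, and its fluctuations were determined by Dahmer, Kersting and Wakolbinger \cite{dkw}. To state their result, let $\varsigma$ have the $\alpha$-stable law with
\[ \E[\varsigma]=0\ ,\quad \PP(\varsigma<-x)\sim x^{-\alpha}\ ,\quad \PP(\varsigma>x)=o(x^{-\alpha})\qquad(x\to\infty)\ , \]
and put
\[ \gamma=\frac1{\alpha-1}\ ,\quad c_1=\alpha(\alpha-1)\Gamma(\alpha)\ ,\quad c_2=\frac{\alpha(2-\alpha)(\alpha-1)^{\frac1\alpha+1}\Gamma(\alpha)}{\Gamma(2-\alpha)^{\frac1\alpha}}\ . \]

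\begin{theorem}[\cite{dkw}]\label{main}
For every $1<\alpha<2$, as $n\to\infty$,
\[ \frac{\ell_n-c_1n^{2-\alpha}}{n^{\frac1\alpha+1-\alpha}}\ \stackrel d\to\ c_2\varsigma\ . \]
\end{theorem}

Our purpose is to give a simpler proof. The argument in \cite{dkw} has three main ingredients. One is the stable limit law for $\tau_n$ from \cite{de,gy,im}. Another is a bound on $X_{\tau_n-j}-\gamma j$ which holds uniformly all the way to the root. It is derived from two couplings of point processes constructed by Kersting \cite{ke}, and these rely on the coalescent coming down from infinity. The third is a uniform expansion of the products $\prod_i(1-1/X_i)$, precise enough to exhibit a cancellation. Later work builds on these ingredients. The Poisson integral representation of Kersting, Schweinsberg and Wakolbinger \cite{ksw} takes the limit law for $\tau_n$ as an input, and the extension to branches of higher order by Birkner, Dahmer, Diehl and Kersting \cite{bddk} uses the uniform estimates of \cite{dkw}.

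The proof below needs none of the three, nor any other theorem about coalescents. Besides \eqref{def} and elementary estimates, it uses the law of large numbers, the maximal inequality for nonnegative supermartingales, and the stable limit theorem for i.i.d.\ sums. With a few more lines it also recovers the limit law of \cite{de,gy,im} and the relation between $\ell_n$ and $\tau_n$ discovered in \cite{dkw} (where the latter comes with a sharper error term).

\begin{theorem}[\cite{de,gy,im,dkw}]\label{byproduct}
As $n\to\infty$,
\[ \frac{\tau_n-n/\gamma}{n^{\frac1\alpha}}\ \stackrel d\to\ \frac{\varsigma}{\gamma^{\frac1\alpha+1}\Gamma(2-\alpha)^{\frac1\alpha}} \]
and
\[ \ell_n=\alpha\Gamma(\alpha)\gamma^{1-\alpha}\tau_n^{2-\alpha}+o_P\big(n^{\frac1\alpha+1-\alpha}\big)\ . \]
\end{theorem}

Several tools are taken from earlier papers, although we prove what we use. Conditioning on $X$ and the product formula for $\E[Y_k\mid X]$ come from \cite{dkw}, see also \cite[Lemma 4]{dk}. The monotone coupling of a jump of $X$ with its limit law, and the lower bound on the jump probabilities used to control it, are from \cite[Section 2]{ke}. Evaluating a sum along $X$ by inserting the jump sizes is a device of \cite{ksw} and of Diehl and Kersting \cite{dk}. A related exact link between Beta-coalescents and renewal processes was found by H\'enard \cite{he} for the fixation line. What appears to be new is the use of the likelihood ratio in Lemma \ref{ratio} together with the telescoping sum in Lemma \ref{telescope}.

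\section{Heuristics and outline}

Let $\lambda_m$ be the total merging rate of $m$ blocks and $\Delta_k=X_k-X_{k+1}$. The time interval $[T_k,T_{k+1})$ contributes $\E[Y_k\mid X]/\lambda_{X_k}$ to $\E[\ell_n\mid X]$. Let $M_k$ be this contribution divided by its initial value $n/\lambda_n$. A variance bound will show that
\[ \ell_n\approx\E[\ell_n\mid X]=\frac n{\lambda_n}\sum_{k<\tau_n}M_k\ . \]

The jumps $\Delta_k$ are close to i.i.d.\ random variables $V_k$ with mean $\gamma$. It turns out that $M_k$ is \emph{exactly} the probability of the path $X_0,\ldots,X_k$ for the random walk with steps $-V_i$, divided by its probability for the chain. Expectations weighted by $M_k$ are therefore random walk expectations. Since the walk visits each state at most once, this bounds our error terms over the whole tree, root included.

For most $k$ the ratio $M_k$ is close to $1$. We cannot simply replace it by $1$ in $\sum M_k$, because the deviations add up to the order $n^{1/\alpha}$ that we are after. Instead we follow the product $(X_k-1)M_k$, which decreases from $n-1$ to $0$. Its decrements are approximately $M_k(1+(2-\alpha)\Delta_k)$, and $1+(2-\alpha)\gamma=\gamma$. Summing them gives
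\[ \gamma\sum_{k<\tau_n}M_k\approx n-(2-\alpha)\sum_{k<\tau_n}M_k(V_k-\gamma)\ . \]
Now the weights multiply \emph{centered} variables, and here convergence in probability, without any rate, is enough to remove them. What remains is the i.i.d.\ sum $\sum_{k<n/\gamma}(V_k-\gamma)$. These three steps are Lemmas \ref{variance}, \ref{telescope} and \ref{weights}.

\section{Proofs}

Throughout, $n\ge2$. The constant $C$, which may change from line to line, and the constants in $O(\cdot)$ depend only on $\alpha$. The limit law of the jumps (see \cite{de,ke}) has the weights
\[ q_j=\frac{\alpha}{\Gamma(2-\alpha)}\,\frac{\Gamma(j+1-\alpha)}{(j+1)!}\ ,\quad j\ge1\ . \]
By the binomial series,
\begin{equation}\label{gf}
\sum_{j\ge1}q_jz^{j+1}=\gamma\big((1-z)^\alpha-1+\alpha z\big)\ ,\quad |z|<1\ .
\end{equation}
Letting $z\uparrow1$ in \eqref{gf} and in its derivative, we see that $q=(q_j)$ is the law of a random variable $V$ with mean $\gamma$. Stirling's formula gives $q_j\sim\alpha j^{-1-\alpha}/\Gamma(2-\alpha)$. Hence $\PP(V>x)\sim x^{-\alpha}/\Gamma(2-\alpha)$ as $x\to\infty$, and for $x\ge1$
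\begin{equation}\label{trunc}
\E\Big[V\wedge\frac{V^2}x\Big]=\frac1x\E[V^2;V\le x]+\E[V;V>x]\le Cx^{1-\alpha}\ .
\end{equation}

We construct the coalescent as follows. Let $p_m$ be the law of the downward jump of $X$ from the state $m\ge2$. Take independent uniform random variables $\xi_0,\xi_1,\ldots$ on $(0,1)$ and put $\F_k=\sigma(\xi_i:i<k)$. Starting from $X_0=n$, and as long as $X_k\ge2$, let $\Delta_k$ be the $\xi_k$-quantile of $p_{X_k}$ and $X_{k+1}=X_k-\Delta_k$. Given $X$, obtain $\Pi_{k+1}$ by merging $\Delta_k+1$ uniformly chosen blocks of $\Pi_k$. Finally put $T_{k+1}-T_k=W_k/\lambda_{X_k}$, where the $W_k$ are standard exponential and independent of each other and of everything else.

For all $k\ge0$ let $V_k$ be the $\xi_k$-quantile of $q$. The $V_k$ are i.i.d.\ copies of $V$, and $V_k$ is independent of $\F_k$. We write
\[ S_k=\sum_{i<k}V_i\ ,\qquad Z_n=\sum_{k<n/\gamma}(V_k-\gamma)\ , \]
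and
\[ M_k=\frac{\lambda_n}{n}\,\frac{\E[Y_k\mid X]}{\lambda_{X_k}}\ \text{ for }k<\tau_n\ ,\qquad M_k=0\ \text{ for }k\ge\tau_n\ . \]
Here are the three steps announced above.

\begin{lemma}\label{variance}
As $n\to\infty$,
\[ \frac{\lambda_n}n\,\ell_n=\sum_{k<\tau_n}M_k+O_P(n^{1/2})\ . \]
\end{lemma}

\begin{lemma}\label{telescope}
As $n\to\infty$,
\[ \gamma\sum_{k<\tau_n}M_k=n-(2-\alpha)\sum_{k<\tau_n}M_k(V_k-\gamma)+O_P(n^{2-\alpha})\ . \]
\end{lemma}

\begin{lemma}\label{weights}
As $n\to\infty$,
\[ \sum_{k<\tau_n}M_k(V_k-\gamma)=Z_n+o_P(n^{1/\alpha})\ . \]
The same holds with $1_{\{k<\tau_n\}}$ in place of $M_k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Both $\frac12$ and $2-\alpha$ are smaller than $\frac1\alpha$, so the lemmas give
\[ \frac{\gamma\lambda_n}n\,\ell_n=n-(2-\alpha)Z_n+o_P(n^{1/\alpha})\ . \]
The classical stable limit theorem \cite[Section XVII.5]{fe} says that a centered sum of $N$ nonnegative i.i.d.\ random variables with tail $\sim bx^{-\alpha}$, divided by $(bN)^{1/\alpha}$, converges in distribution to $-\varsigma$. Thus
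\begin{equation}\label{clt}
n^{-1/\alpha}Z_n\ \stackrel d\to\ -\big(\gamma\Gamma(2-\alpha)\big)^{-1/\alpha}\varsigma\ .
\end{equation}
By \eqref{a} and \eqref{rates} below, $n/(\gamma\lambda_n)=c_1n^{1-\alpha}(1+O(1/n))$. Therefore
\begin{equation}\label{expansion}
\ell_n=c_1n^{2-\alpha}-c_1(2-\alpha)n^{1-\alpha}Z_n+o_P\big(n^{\frac1\alpha+1-\alpha}\big)\ .
\end{equation}
Since $c_1(2-\alpha)(\gamma\Gamma(2-\alpha))^{-1/\alpha}=c_2$, the theorem follows.
\end{proof}

The three lemmas rest on two short computations. For $m\ge1$ let
\begin{equation}\label{a}
a_m=\prod_{i=1}^{m-1}\Big(1+\frac{\alpha-1}i\Big)=\frac{\Gamma(m-1+\alpha)}{\Gamma(\alpha)(m-1)!}=\frac{m^{\alpha-1}}{\Gamma(\alpha)}\big(1+O(1/m)\big)\ .
\end{equation}
The product shows that $a_m$ is increasing and $a_m/m$ is decreasing.

\begin{lemma}\label{jumps}
For $1\le j<m$,
\begin{equation}\label{rates}
\lambda_m=\frac{(m-1)a_m}\alpha\ ,\qquad p_m(j)=\frac m{m-1}\,\frac{a_{m-j}}{a_m}\,q_j\ .
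\end{equation}
On the event $\{k<\tau_n\}$ we have $\Delta_k\le V_k$ and
\begin{equation}\label{error}
\E\Big[V_k-\Delta_k+\frac{\Delta_k^2}{X_k}\ \Big|\ \F_k\Big]\le CX_k^{1-\alpha}\ .
\end{equation}
\end{lemma}

\begin{proof}
Take $i=j+1$ in \eqref{def} and multiply by $\binom m{j+1}$. This shows that the number of blocks jumps from $m$ to $m-j$ at rate $\frac m\alpha q_ja_{m-j}$. Multiplying \eqref{gf} by $\sum_{i\ge1}a_iz^{i-1}=(1-z)^{-\alpha}$ and comparing coefficients of $z^m$, we find
\[ \sum_{j=1}^{m-1}q_ja_{m-j}=\gamma(\alpha a_m-a_{m+1})=\frac{m-1}m\,a_m\ , \]
which proves \eqref{rates}.

The ratio $p_m(j)/q_j$ is nonincreasing in $j\ge1$, being $0$ for $j\ge m$. Hence $q$ dominates $p_m$ stochastically, and $\Delta_k\le V_k$. Now suppose $X_k=m\ge2$. Since $a_{m-j}/a_m\ge(m-j)/m$, we have $p_m(j)\ge(1-j/m)^+q_j$, so that
\[ \E[V_k-\Delta_k\mid\F_k]=\sum_{j\ge1}j\big(q_j-p_m(j)\big)\le\E\Big[V\wedge\frac{V^2}m\Big]\ . \]
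Also $\Delta_k^2/m\le V_k\wedge(V_k^2/m)$, because $\Delta_k\le V_k\wedge m$. Thus \eqref{error} follows from \eqref{trunc}.
\end{proof}

\begin{lemma}\label{ratio}
For $k<\tau_n$,
\begin{equation}\label{M}
M_k=\frac{a_n}{a_{X_k}}\prod_{i<k}\Big(1-\frac1{X_i}\Big)=\prod_{i<k}\frac{q_{\Delta_i}}{p_{X_i}(\Delta_i)}\ .
\end{equation}
The sequence $(M_k)$ is a nonnegative $(\F_k)$-supermartingale with $M_0=1$, and
\begin{equation}\label{green}
\E\Big[\sum_{k<\tau_n}M_kX_k^{1-\alpha}\Big]\le\sum_{m=2}^nm^{1-\alpha}\le Cn^{2-\alpha}\ .
\end{equation}
\end{lemma}

\begin{proof}
The step from $\Pi_i$ to $\Pi_{i+1}$ spares $X_{i+1}-1$ of the $X_i$ blocks. So for every leaf $r$
\[ \pi_k:=\PP(\{r\}\in\Pi_k\mid X)=\prod_{i<k}\frac{X_{i+1}-1}{X_i}=\frac{X_k-1}{n-1}\prod_{i<k}\Big(1-\frac1{X_i}\Big)\ . \]
As $M_k=\pi_k\lambda_n/\lambda_{X_k}$, both equalities in \eqref{M} follow from \eqref{rates}. The second one gives
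\[ \E[M_{k+1}\mid\F_k]=M_k\sum_{1\le j\le X_k-2}q_j\le M_k\ . \]
Summing over the paths from $n$ to $m\ge2$ in $k$ steps, it also gives
\[ \E[M_k\,;\,k<\tau_n,\ X_k=m]=\PP(S_k=n-m)\ . \]
Since $(S_k)$ is strictly increasing, the sum of these probabilities over $k$ is at most~$1$. This proves \eqref{green}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{variance}]
Given $X$, the step from $\Pi_i$ to $\Pi_{i+1}$ spares two specified blocks with probability
\[ \frac{(X_{i+1}-1)(X_{i+1}-2)}{X_i(X_i-1)}\le\Big(\frac{X_{i+1}-1}{X_i}\Big)^2\ . \]
Hence $\PP(\{r\}\in\Pi_j,\{s\}\in\Pi_k\mid X)\le\pi_j\pi_k$ for $j\le k<\tau_n$ and leaves $r\ne s$. For $r=s$ this probability equals $\pi_k$. It follows that
\[ \mathbf{Cov}(Y_j,Y_k\mid X)\le n\pi_k\ . \]
Also $\E[Y_k^2\mid X]\le X_k\,n\pi_k$, because $Y_k\le X_k$. In $\ell_n=\sum_{k<\tau_n}Y_kW_k/\lambda_{X_k}$ the $W_k$ have mean and variance $1$ and are independent of each other and of the partitions. Therefore
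\begin{align*}
\mathbf{Var}(\ell_n\mid X)&=\sum_{k<\tau_n}\frac{\E[Y_k^2\mid X]}{\lambda_{X_k}^2}+\sum_{j,k<\tau_n}\frac{\mathbf{Cov}(Y_j,Y_k\mid X)}{\lambda_{X_j}\lambda_{X_k}}\\
&\le\sum_{k<\tau_n}\frac{n\pi_k}{\lambda_{X_k}}\Big(\frac{X_k}{\lambda_{X_k}}+2\sum_{m\ge X_k}\frac1{\lambda_m}\Big)
\le C\frac n{\lambda_n}\sum_{k<\tau_n}M_kX_k^{1-\alpha}\ .
\end{align*}
Here we used that $X$ is strictly decreasing and that $\lambda_m$ is of order $m^\alpha$. Now $\sum_kM_k$ is the conditional mean of $\lambda_n\ell_n/n$ given $X$, so \eqref{green} yields
\[ \E\Big[\Big(\frac{\lambda_n}n\,\ell_n-\sum_{k<\tau_n}M_k\Big)^2\Big]\le C\frac{\lambda_n}n\,n^{2-\alpha}\le Cn\ .\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma \ref{telescope}]
Let $k<\tau_n$ and abbreviate $m=X_k$, $j=\Delta_k$. By \eqref{M},
\[ (X_{k+1}-1)M_{k+1}=\rho\,(X_k-1)M_k\quad\text{with}\quad\rho=\Big(1-\frac{j+1}m\Big)\frac{a_m}{a_{m-j}}\ . \]
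This includes the last step $j=m-1$, where both sides vanish. Uniformly in $1\le j<m$,
\[ \rho=1-\frac{1+(2-\alpha)j}m+O\Big(\frac{j^2}{m^2}\Big)\ . \]
Indeed, for $j\le m/2$ the product in \eqref{a} gives $a_m/a_{m-j}=1+(\alpha-1)j/m+O(j^2/m^2)$. For $j>m/2$ it suffices that $0\le\rho\le1$, which holds because $a_m/m$ is decreasing. Consequently
\[ (X_k-1)M_k-(X_{k+1}-1)M_{k+1}=M_k\Big(1+(2-\alpha)\Delta_k+O\Big(\frac{\Delta_k^2}{X_k}\Big)\Big)\ . \]
Summing over $k<\tau_n$ and replacing $\Delta_k$ by $V_k$, we obtain
\[ n-1=\sum_{k<\tau_n}M_k\big(1+(2-\alpha)V_k\big)+R_n\ , \]
where, by \eqref{error} and \eqref{green},
\[ \E|R_n|\le C\,\E\Big[\sum_{k<\tau_n}M_k\Big(V_k-\Delta_k+\frac{\Delta_k^2}{X_k}\Big)\Big]\le Cn^{2-\alpha}\ . \]
Since $1+(2-\alpha)V_k=\gamma+(2-\alpha)(V_k-\gamma)$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}]
We first find the limit of the weights. By \eqref{error}, and because $X$ visits no state twice,
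\begin{equation}\label{close}
\E\Big[\max_{k\le\tau_n}|X_k-(n-S_k)|\Big]=\E\Big[\sum_{k<\tau_n}(V_k-\Delta_k)\Big]\le Cn^{2-\alpha}\ .
\end{equation}
As $\tau_n<n$, the strong law of large numbers for $(S_k)$ now gives
\[ \max_{k\le\tau_n}|X_k-(n-\gamma k)|=o_P(n)\ . \]
Taking $k=\tau_n$ shows that $\tau_n/n\to1/\gamma$ in probability. So for $t>1/\gamma$ we have $M_{\lfloor nt\rfloor}=0$ with probability tending to $1$. For $0\le t<1/\gamma$, formulas \eqref{a} and \eqref{M} and a Riemann sum give
\[ M_{\lfloor nt\rfloor}\ \to\ (1-\gamma t)^{1-\alpha}\exp\Big(-\int_0^t\frac{ds}{1-\gamma s}\Big)=1 \]
in probability.

Fix $K\ge1$ and put $A_k=(M_k\wedge K)-1_{\{k<n/\gamma\}}$. Then $A_k$ is $\F_k$-measurable, $|A_k|\le K$, and by bounded convergence
\[ \delta_n:=\frac1n\sum_{k<n}\E|A_k|=\int_0^1\E|A_{\lfloor nt\rfloor}|\,dt\ \to\ 0\ . \]
Let $x=n^{1/\alpha}$ and write $V_k-\gamma=V_k'+V_k''$, where $V_k'$ and $V_k''$ are $V_k1_{\{V_k\le x\}}$ and $V_k1_{\{V_k>x\}}$, each centered at its mean. The $A_kV_k'$ are martingale differences, so \eqref{trunc} gives
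\begin{align*}
\E\Big[\Big(\sum_{k<n}A_kV_k'\Big)^2\Big]&\le Kn\delta_n\cdot Cx^{2-\alpha}=CK\delta_nx^2\ ,\\
\E\Big|\sum_{k<n}A_kV_k''\Big|&\le n\delta_n\cdot Cx^{1-\alpha}=C\delta_nx\ .
\end{align*}
Thus $\sum_{k<n}A_k(V_k-\gamma)=o_P(n^{1/\alpha})$. Since $\tau_n$ and $n/\gamma$ are less than $n$, this sum equals $\sum_{k<\tau_n}M_k(V_k-\gamma)-Z_n$ unless $\max_kM_k>K$. By the maximal inequality for the supermartingale $(M_k)$, the exceptional event has probability at most $1/K$ for every $n$. As $K$ is arbitrary, the first assertion follows.

The weights $1_{\{k<\tau_n\}}$ are $\F_k$-measurable, are bounded by $1$ and have the same limits. The same estimates therefore prove the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{byproduct}]
By \eqref{close}, $S_{\tau_n}=n+O_P(n^{2-\alpha})$. The second assertion of Lemma \ref{weights} reads $S_{\tau_n}-\gamma\tau_n=Z_n+o_P(n^{1/\alpha})$. Hence
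\[ \gamma\tau_n=n-Z_n+o_P(n^{1/\alpha})\ , \]
and \eqref{clt} gives the limit law for $\tau_n$. Moreover, by Taylor's formula,
\[ c_1(\gamma\tau_n)^{2-\alpha}=c_1n^{2-\alpha}-c_1(2-\alpha)n^{1-\alpha}Z_n+o_P\big(n^{\frac1\alpha+1-\alpha}\big)\ . \]
It remains to compare this with \eqref{expansion} and to note that $c_1\gamma=\alpha\Gamma(\alpha)$.
\end{proof}

\end{document}
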